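\documentclass{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\xhdr}[1]{\paragraph*{{\bf #1}}}

\title{Stable Information-Sharing Networks from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleinberg and Ligett showed that a population of friends and enemies always has an information-sharing network from which no $k$ people wish to defect, that such a network can be found in polynomial time for $k\le 4$, and that finding one is NP-hard in general. Their positive results use a greedy construction and three polynomial potential functions, two of them derived from recurrences. We obtain all of these results from one local search and one inequality. We also give a one-step reduction for their NP-completeness theorem on strong and weak ties.
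\end{abstract}

\section{Introduction}

What you tell a friend may reach the friend's friends, and among them may be someone you would rather keep it from. Kleinberg and Ligett \cite{KL} modeled this tension as a network formation game and asked whether people can settle on a pattern of confidences that no small group wants to change. This paper gives a simpler proof of their answer.

\xhdr{The Model}
A {\em network} is a graph on a set $V$ of $n$ people. The utility of $i$ is the sum of given values $u_{ij}$ over the other nodes $j$ in the connected component of $i$. Until Section~\ref{sec:general}, each pair consists either of {\em friends} ($u_{ij}=u_{ji}=1$) or of {\em enemies} ($u_{ij}=u_{ji}=-\infty$). The enemy pairs form the {\em conflict graph} $H$, and ``independent'' always means independent in $H$.

In a {\em $k$-defection}, a nonempty set $S$ of at most $k$ nodes creates all edges inside $S$ and deletes any chosen edges leaving $S$, with the result that every member of $S$ strictly gains. A network is {\em $k$-stable} if it has no $k$-defection.

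\xhdr{Our Results: Existence and Computation}
The main theorem of \cite{KL}, which is spread over Theorems 3.2, 3.4--3.6, 3.8 and 3.9 there, is the following.

\begin{theorem}[Kleinberg and Ligett]\label{thm:main}
Suppose the utilities are symmetric and lie in $\{-\infty,1\}$.
\begin{itemize}
\item[(a)] For every $k\ge2$, a $k$-stable network exists.
\item[(b)] For $k\in\{2,3,4\}$, one can be found in polynomial time, with $O(n^3)$ steps of local search.
\item[(c)] Finding one is NP-hard when $k$ is part of the input.
\end{itemize}
\end{theorem}

Most of the work in the original proof goes into (b). Each value of $k$ gets its own potential, and for $k=3,4$ the argument distinguishes the ways in which the defectors can be spread over their old components, then solves a recurrence for the worst of them.

We avoid these distinctions by picturing a group of $s$ people as occupying seats $1,\dots,s$. When $m$ people profitably join a group and bring its size to $t$, they fill seats $t,t-1,\dots,t-m+1$. Wherever they came from, each seat left empty has number at most $t-1$. So the total weight of the occupied seats rises if the weights grow fast enough, which gives (a). For $m\le3$ the new seat numbers average at least $t-1$, so {\em any} increasing, strictly convex weights will do. This gives (b), apart from a single case that comes down to $13>12$.

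\xhdr{Our Results: Welfare and Strong Ties}
The same inequality yields the three results of \cite{KL} in which the price of stability is $1$. Separately, we shorten the longest proof in \cite{KL}, which shows that deciding the existence of a stable network is NP-complete once strong ties are allowed.

\xhdr{Organization of the Paper}
Section~\ref{sec:related} compares our argument with earlier ones. Section~\ref{sec:existence} contains the whole proof of Theorem~\ref{thm:main}. Sections~\ref{sec:welfare} and~\ref{sec:general} treat welfare and strong ties. The only outside facts we use are the NP-hardness of maximum independent set and of graph $3$-colorability \cite{GJ}.

\section{Related work}\label{sec:related}

\xhdr{Greedy Constructions}
Kleinberg and Ligett prove (a) by repeatedly removing a maximum independent set. The same construction gives core stable partitions in hedonic games, as shown by Farrell and Scotchmer \cite{FS} and Dimitrov et al.~\cite{DBHS}; see also Woeginger's survey \cite{W}. For networks one more step is needed, left implicit in \cite{KL}, because defectors may merge components whose other members are enemies. Lemma~\ref{lem:move} includes this step.

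For (a) alone, the greedy proof is already a few lines long, and we do not claim to improve on it. Our proof of (c) is that of \cite{KL}. The simplification lies in (b), and in the fact that (a) then takes one more line instead of a second construction.

\xhdr{Coloring Games}
In the coloring game of Panagopoulou and Spirakis \cite{PS}, players choose groups rather than edges. Escoffier, Gourv\`es and Monnot \cite{EGM} studied coalitions in this game. Ducoffe, Mazauric and Chaintreau \cite{DMC} note that it is equivalent to the network model for friends and enemies, and prove termination for every $k$ by a lexicographic argument. These papers count only the players who change groups, whereas a network defection also counts the host who receives them. For three movers, \cite{DMC} records a bound of $O(n^3)$ steps, obtained by potential functions in \cite{KL} and \cite{EGM}. We rely on that account for \cite{EGM}; our detailed comparison is with the arXiv version of \cite{KL}. With four movers, badly chosen sequences of moves have superpolynomial length \cite{DMC,BCDM}. We do not settle whether some other method extends (b) to fixed $k\ge5$.

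\xhdr{Potential Functions}
Summing a weight over the positions in each group is Rosenthal's device from congestion games \cite{R}. Using an additive potential for (b) is the idea of \cite{KL}, and our first five weights are the increments of their function $F_4$, each lowered by one. Our contribution is the analysis through inequality~\eqref{eq:key}, which removes the recurrences and the case analysis on where the defectors come from.

\section{Existence and computation of stable networks}\label{sec:existence}

\subsection{From defections to moves}

A {\em coloring} is a partition of $V$ into independent sets, called {\em groups}. Its network consists of a clique on each group.

\begin{observation}\label{obs:shape}
Suppose $S$ defects from the network of a coloring, and let $C$ be its new component. Then $C$ is the union of $S$ and the groups contained in $C$, and each of these groups meets $S$.
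\end{observation}

\begin{proof}
For every group $B$, the set $B\setminus S$ is still a clique, so if it meets $C$ then $B\subseteq C$. A group disjoint from $S$ is still a component, and so is disjoint from $C$.
\end{proof}

Fix $k\ge2$, and let $X$ be a group or the empty set. In a {\em $k$-move}, a set $A$ of $m\ge1$ nodes outside $X$ leave their groups and form the group $X\cup A$, of size $t$. We require that
\begin{itemize}
\item $X\cup A$ is independent;
\item each node of $A$ comes from a group of size less than $t$; and
\item either $m<k$ or $m=t=k$.
\end{itemize}

\begin{algorithm}\label{alg}
Start from any coloring, such as the one into singletons. Make $k$-moves until none is available, and output the network of the final coloring.
\end{algorithm}

\begin{lemma}\label{lem:move}
If a coloring has no $k$-move, its network is $k$-stable.
\end{lemma}

\begin{proof}
Suppose $S$ makes a $k$-defection, with new component $C$. Each node of $S$ gains, so it has no enemy in $C$ and its old group is smaller than $C$. We find a $k$-move using Observation~\ref{obs:shape}.

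If $C$ contains two groups $X$ and $Y$, say with $|X|\ge|Y|$, move one node of $S\cap Y$ to $X$. Otherwise let $X$ be the only group contained in $C$, or $\emptyset$ if there is none, and move $A=S\setminus X$ to $X$. Here $X\cup A=C$ is independent, since $X$ is independent and no node of $A$ has an enemy in $C$. If $X\neq\emptyset$, then $X$ meets $S$ and is smaller than $C$, so $1\le m<k$. If $X=\emptyset$, then $m=t=|S|\le k$.
\end{proof}

\subsection{$k$-stability}

Given increasing weights $w_1<w_2<\cdots$, define the potential of a coloring by
\[
\Phi=\sum_{\text{groups }B}\bigl(w_1+w_2+\cdots+w_{|B|}\bigr).
\]
Carry out a move by removing the $m$ nodes one at a time and then adding them to $X$. Each removal is from a group of some size $s\le t-1$, and so lowers $\Phi$ by $w_s\le w_{t-1}$. The additions take $X$ from size $t-m$ to size $t$. Hence
\begin{equation}\label{eq:key}
\Delta\Phi\;\ge\;w_t+w_{t-1}+\cdots+w_{t-m+1}\;-\;m\,w_{t-1}.
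\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take $w_j=(k+1)^j$. Every $k$-move has $\Delta\Phi\ge w_t-kw_{t-1}>0$. There are finitely many colorings, so Algorithm~\ref{alg} stops, and its output is $k$-stable by Lemma~\ref{lem:move}.

\medskip\noindent
(b) Take as weights the squares, with $4$ replaced by $3$:
\[
(w_1,w_2,w_3,\dots)=(0,1,3,9,16,25,\dots).
\]
The gaps $1,2,6,7,9,11,\dots$ between them are positive and strictly increasing. Since $k\le4$, a move has $m\le3$ or $m=t=4$, and the right side of \eqref{eq:key} equals
\[
\begin{cases}
w_t-w_{t-1} & \text{if } m\le2,\\
(w_t-w_{t-1})-(w_{t-1}-w_{t-2}) & \text{if } m=3,\\
(9+3+1+0)-4\cdot3 & \text{if } m=t=4.
\end{cases}
\]
Each of these is at least $1$. As $0\le\Phi\le n^3$, the algorithm stops within $n^3$ moves. Each move can be found in polynomial time by trying the $O(n^k)$ choices of $(X,A)$.

\medskip\noindent
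(c) Take $k=n$. The components of a stable network are independent, since a node whose component contains one of its enemies would gain by deleting all its edges. If every component were smaller than a maximum independent set $I$, the nodes of $I$ would gain by forming a component of their own. So a largest component of an $n$-stable network is a maximum independent set of $H$.
\end{proof}

\section{Social Welfare}\label{sec:welfare}

Algorithm~\ref{alg} can start from any coloring, so we may start it from an optimal one.

\begin{corollary}[Kleinberg and Ligett]
Some network of maximum total utility is $3$-stable, and hence also $2$-stable. Some $2$-stable network has exactly $\chi(H)$ components.
\end{corollary}

\begin{proof}
The components of a network of maximum total utility form a coloring. Start there with $k=3$. For $w_j=j-1$, the potential is half the total utility, and \eqref{eq:key} gives $\Delta\Phi\ge m(3-m)/2\ge0$. So the output is still optimal.

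For the second claim, start from a coloring with $\chi(H)$ groups. A $2$-move either enlarges an existing group or merges two singletons, so the number of groups never rises.
\end{proof}

\section{A generalization of the model}\label{sec:general}

An {\em instance with a matching structure} \cite{KL} has symmetric utilities on $p$ disjoint {\em couples} $\{x_i,y_i\}$. The utility within each couple is $c>p$. Some pairs of $x$-nodes and some pairs of $y$-nodes are enemies, and all remaining pairs have utility $1$.

Kleinberg and Ligett announce the next theorem for every $k$, and write out the case $k=2$ through two intermediate problems. The instance below is the composition of their three reductions. Analyzing it directly is shorter and covers all $k$ at once. Note that Observation~\ref{obs:shape} made no use of the utility values.

\begin{theorem}[Kleinberg and Ligett]
For every fixed $k\ge2$, it is NP-complete to decide whether an instance with a matching structure has a $k$-stable network.
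\end{theorem}

\begin{proof}
As before, the components of a $k$-stable network $G$ form a coloring. The network of this coloring is also $k$-stable: a set $S$ can obtain any component $C$ described by Observation~\ref{obs:shape} in $G$ as well, by forming a clique and deleting its edges to $V\setminus C$. A coloring can be checked by trying the $O(2^kn^k)$ pairs $(S,C)$, so the problem is in NP.

For hardness, let $L$ be a graph on $N\ge1$ vertices. Give each vertex $v$ three couples $\{x_{v,a},y_{v,a}\}$, for $a\in\mathbb{Z}_3$, and let $c>3N$. The three $x$-nodes of $v$ are mutual enemies, and so are its three $y$-nodes. For each edge $vv'$ of $L$, the nodes $y_{v,0}$ and $y_{v',0}$ are enemies. There are no other enemies.

Suppose $f:V(L)\to\mathbb{Z}_3$ is a proper $3$-coloring. Put couple $(v,a)$ in group $f(v)+a$. The three groups are independent, and in their network every node has utility $c+2N-2$. Suppose $S$ defects, with new component $C$. If $C$ contains a group $X$, then $S\subseteq X$, because every node outside $X$ has an enemy in $X$; thus $C=X$. Otherwise $C=S$, so $C$ is independent and has at most $2N$ nodes. In neither case does anyone gain, so the network is $k$-stable.

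Conversely, take a $k$-stable network. Its components are independent, so they have at most $2N$ nodes. No couple is separated, since its members would have utility below $c$ and would gain by pairing off. So the couples of each vertex $v$ occupy a set $P(v)$ of exactly three components. If $P(v)\ne P(v')$, choose $X\in P(v)\setminus P(v')$ and $Y\in P(v')\setminus P(v)$. The $x$-node of $v$ in $X$ has no enemy in $Y$, and the $x$-node of $v'$ in $Y$ has none in $X$. Both would gain by adding an edge between them, a contradiction. Hence all vertices use the same three components, and assigning to $v$ the component of $y_{v,0}$ properly $3$-colors $L$.
\end{proof}

\end{document}
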